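# A short proof of cofreeness and of the Witt filtration theorem for Lubin–Tate rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of Rezk's theorem on the Witt filtration of a Lubin–Tate ring and of the cofreeness theorem of Burklund, Schlank and Yuan. Multiplicativity of the $K(h)$-local integral shows that multiplication by $p$ raises the filtration by exactly one. A closed chain of inequalities of lengths then identifies the graded pieces. We also give a short proof of Rezk's splitting theorem.

## 1. Introduction

### Definitions

Let $\Gamma$ be a one-dimensional commutative formal group of finite height $h\ge1$ over a perfect field $k$ of characteristic $p$. Let $E$ be its Morava $E$-theory, and write
$$\mathcal O=\pi_0E=W(k)[[u_1,\dots,u_{h-1}]],$$
with maximal ideal $\mathfrak m$.

The cohomology $E^*B\Sigma_m$ is even, and $E^0B\Sigma_m$ is a local ring, finite and free over $\mathcal O$ [S2, §3]. For an $\mathcal O$-algebra $A$, put $R_m(A)=E^0B\Sigma_m\otimes_{\mathcal O}A$. The transfer product
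$$x*y=\operatorname{tr}_{\Sigma_i\times\Sigma_j}^{\Sigma_{i+j}}(x\boxtimes y)$$
makes $\prod_m R_m(A)$ a commutative $A$-algebra.

The ring $\mathbb W(A)$ of *Lubin–Tate–Witt vectors* consists of the sequences $a\in\prod_mR_m(A)$ such that $a_0=1$ and $a_{i+j}|_{\Sigma_i\times\Sigma_j}=a_i\boxtimes a_j$. Its operations are
$$(a+b)_m=\sum_{i+j=m}a_i*b_j,\qquad (ab)_m=a_mb_m.$$
The ring axioms follow from the double coset formula and Frobenius reciprocity. The total power operations give a ring homomorphism $P\colon\mathcal O\to\mathbb W(A)$.

The *Witt filtration* consists of the ideals
$$\mathbb I_d(A)=\{a: a_m=0\text{ for }0<m<p^d\},\qquad I_d=P^{-1}(\mathbb I_d(k))\subseteq\mathcal O.$$
Clearly $\mathbb I_0(A)=\mathbb W(A)$ and $\bigcap_d\mathbb I_d(A)=0$.

Let $\phi$ be the Frobenius of $k$. For $n\in\mathbb Z$, let $\Gamma^{(p^n)}$ be the base change of $\Gamma$ along $\phi^n$. Let $F^d(x)=x^{p^d}$ denote the Frobenius isogeny.

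### The theorem

**Main Theorem.** *For every $d\geq 0$ the following hold.*

1. *(Cofreeness.) The map $P\colon\mathcal O\to\mathbb W(k)$ is an isomorphism.*
2. *$I_d\cap W(k)=p^dW(k)$.*
3. *$pI_d=I_{d+1}\cap p\mathcal O$.*
4. *The ring $\mathcal O/(p,I_{d+1})$ carries the universal deformation in characteristic $p$ of the form $\Gamma^{(p^{-d})}/H$, with $H$ of order $p^d$. Precisely, let $G$ be a deformation of $\Gamma$ to an Artin local $k$-algebra $S$, classified by $f\colon\mathcal O\to S$. Then $f(I_{d+1})=0$ if and only if $F^d\colon\Gamma^{(p^{-d})}\to\Gamma$ lifts to an isogeny $\Gamma^{(p^{-d})}_S\to G$.*
5. *For every reduced $k$-algebra $A$, the ring $\mathbb W(A)$ is $p$-torsion free and $p\mathbb I_d(A)=\mathbb I_{d+1}(A)\cap p\mathbb W(A)$.*

Part (1) is due to Burklund, Schlank and Yuan [BSY, Theorem 3.4], and independently to Rezk [R3]. Parts (2)–(4) are Rezk's theorem on the Witt filtration [R2]. We state (4) in the precise form of [R2, §8]; the introduction there writes the twist as $\Gamma^{(p^d)}$. Part (5) is [R2, Theorem 7.1], where it is stated for perfect $A$.

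### Previous proofs

The proof of cofreeness in [BSY] uses a transchromatic induction and calculations of Hahn. The proof in [R3] uses the Frobenius congruence for $\mathbb T$-algebras, Adams operations, and an approximation argument modelled on work of Ando and Zhu. It does not treat the filtration. Rezk also reports a proof by Mathew using animated $p$-derivations, which I have not seen.

The simplest proof of the whole theorem known to me is that of [R2]. It proceeds as follows.

- Part (5) is deduced from the polynomial structure of the Hopf algebra $\bigoplus_m E_0^\vee B\Sigma_m$, its self-duality, and its Frobenius and Verschiebung.
- Parts (1) and (4) use a tower of ghost components, built by a double coset calculation. They also use a comparison between the number of polynomial generators and the ranks of Strickland's rings.
- Part (2) is deduced from a splitting theorem, proved with Burnside rings and Hopkins–Kuhn–Ravenel characters.

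Taccani [T] has since characterized the filtration by trace pairings, taking (1), (3) and (4) as inputs.

### What is new

The contribution is the proof. It quotes two theorems, both already used in [R2]: $K(h)$-local duality, and the description of power operations by subgroups. It invokes none of the constructions in the list above.

The main change is in the order of the argument. We first prove that $\mathcal O$ surjects onto the ring $B_d$ classifying subgroups of $\Gamma$ of order $p^d$. Consequently, the leading term of a Witt vector can be detected by integrating it against a power operation. Multiplication by $p$ raises this integral to its $p$th power, which gives (2), (3) and (5) at once. The remaining count begins and ends with the length of $B_d$, so that length never has to be computed.

Several ideas are borrowed. Comparing lengths is the strategy of [BSY] and [R2]. Lemma 1 is [BSY, Proposition 3.35], and Lemma 2 replaces Rezk's use of Drinfeld's lifting argument. We prove both lemmas directly. Multiplicativity of the integral is used for other purposes in [G] and [BSSW].

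Sections 3 and 4 contain the whole proof. Section 5 treats two complements.

## 2. The two inputs

**(D) Duality** [S3, §§8–9]. *The $K(h)$-local transfers along $\Sigma_m\to1$ are $\mathcal O$-linear maps $\int\colon E^0B\Sigma_m\to\mathcal O$, equal to the identity for $m\le1$. The pairing $(x,y)\mapsto\int xy$ is perfect, and*
$$\int x*y=\Big(\int x\Big)\Big(\int y\Big).$$

The formula says that transfers compose and respect products. All these properties persist after base change to an $\mathcal O$-algebra.

For $q=p^d$, let $B_d$ be the quotient of $R_q(k)$ by the *transfer ideal*, spanned by the transfers from $\Sigma_i\times\Sigma_{q-i}$ for $0<i<q$. The formula $c\mapsto P(c)_q$ defines a ring homomorphism
$$t_d\colon\mathcal O\to B_d,$$
which visibly kills $p$ and $I_{d+1}$.

A deformation of $\Gamma$ to an Artin local ring $S$ consists of a formal group over $S$, a map $i\colon k\to S/\mathfrak m_S$, and an identification of the special fibre with $i^*\Gamma$. Deformations are classified by local homomorphisms $\mathcal O\to S$. In part (4) of the theorem, $i$ is the structure map.

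Given $j\colon k\to S$ and a finite flat subgroup $H\subset j^*\Gamma$ of order $p^d$, the special fibre of $H$ is $\ker F^d$. Thus $F^d$ makes $j^*\Gamma/H$ a deformation, with $i=j\phi^d \bmod \mathfrak m_S$.

**(S) Subgroups** (Strickland [S1], [S2, Theorem 1.1]; Ando–Hopkins–Strickland [AHS]; see [R1, §§11–12]). *The ring $B_d$ is an Artin local $k$-algebra with residue field $k$. Ring maps $g\colon B_d\to S$ correspond naturally to pairs $(j,H)$ as above, with $j=g|_k$. The composite $g\circ t_d$ classifies the deformation $j^*\Gamma/H$.*

Two maps from the perfect field $k$ to $S$ that agree modulo $\mathfrak m_S$ are equal. So, for $f$ and $G$ as in part (4), statement (S) gives
$$f\text{ factors through }t_d\iff F^d\text{ lifts to an isogeny }\Gamma^{(p^{-d})}_S\to G.\tag{2.1}$$

## 3. Two lemmas on isogenies

**Lemma 1.** *The map $t_d$ is surjective.*

*Proof.* On residue fields, $t_d$ induces the automorphism $\phi^d$. Since $B_d$ is Artinian, it suffices to show that $t_d(\mathfrak m)$ generates its maximal ideal. If not, there is a surjective $k$-algebra map $g\colon B_d\to k[\epsilon]$, where $\epsilon^2=0$, that kills $t_d(\mathfrak m)$. Let $H$ be the subgroup classified by $g$, and put $q=p^d$.

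The map $gt_d$ factors through the perfect field $\mathcal O/\mathfrak m$, so its image lies in $k\subset k[\epsilon]$. By (S), the quotient by $H$ is therefore constant. That is, $H$ is the kernel of a homomorphism
$$\psi\colon\Gamma_{k[\epsilon]}\to\Gamma^{(q)}_{k[\epsilon]},\qquad \psi(x)=x^q+\epsilon v(x),\quad v\in k[[x]].$$
The $p$-series of $\Gamma^{(q)}$ lies in $k[[x^p]]$, so $[p](\psi(x))$ has no $\epsilon$-term. The identity $\psi\circ[p]=[p]\circ\psi$ thus gives $v([p]_\Gamma(x))=0$. Since $\Gamma$ has finite height, $v=0$.

Hence $H=\ker F^d$ is defined over $k$, so $g$ factors through $k$. This contradicts its surjectivity. ∎

**Lemma 2.** $\bigcap_d\ker t_d=p\mathcal O$.

*Proof.* Fix $n\ge1$, and let $G$ be the tautological deformation over
$$S=\mathcal O/(p,u_1^{p^n},\dots,u_{h-1}^{p^n}).$$
The $p^n$th power map kills $\mathfrak m_S$, so $G^{(p^n)}=\Gamma^{(p^n)}_S$. Writing $[p^n]_G(x)=V(x^{p^n})$ therefore gives an isogeny
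$$V\colon\Gamma^{(p^n)}_S\to G$$
of degree $p^d$, where $d=n(h-1)$.

Since $k$ is perfect, the special fibre of $V$ is $F^d\circ\alpha$ for an isomorphism $\alpha\colon\Gamma^{(p^n)}\to\Gamma^{(p^{-d})}$ over $k$. Then $V\circ\alpha_S^{-1}$ lifts $F^d$. By (2.1),
$$\ker t_d\subseteq(p,u_1^{p^n},\dots,u_{h-1}^{p^n}).$$
As $n$ varies, the ideals on the right intersect in $p\mathcal O$. ∎

## 4. Proof of the Main Theorem

### Step 1. Leading terms

Let $A$ be a $k$-algebra and $a\in\mathbb W(A)$. Let $p^v$ be the largest power of $p$ dividing $m>0$. The subgroup $\Sigma_{p^v}\times\Sigma_{m-p^v}$ of $\Sigma_m$ has index prime to $p$. Restriction to it is injective on $R_m(A)$, because $\operatorname{tr}\circ\operatorname{res}$ is multiplication by the unit $\operatorname{tr}(1)$. So $a_{p^v}=0$ implies $a_m=0$, and hence
$$a\in\mathbb I_d(A)\iff a_{p^v}=0\text{ for all }v<d.\tag{4.1}$$

Now let $a\in\mathbb I_d(A)$ and $q=p^d$. The class $a_q$ restricts to zero on $\Sigma_i\times\Sigma_{q-i}$ for $0<i<q$. By Frobenius reciprocity, it annihilates the transfer ideal. We obtain a map
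$$\lambda\colon\mathbb I_d(A)/\mathbb I_{d+1}(A)\hookrightarrow\operatorname{Hom}_k(B_d,A),\qquad \lambda(a)(y)=\int a_qy.\tag{4.2}$$
It is additive because $(a+b)_q=a_q+b_q$ on $\mathbb I_d(A)$. It is injective by (D) and (4.1). It is $\mathcal O$-linear when $\mathcal O$ acts on the source through $P$ and on $B_d$ through $t_d$.

### Step 2. Multiplication by $p$

**Proposition 3.** *If $A$ is a reduced $k$-algebra and $a\in\mathbb W(A)$, then*
$$a\in\mathbb I_d(A)\iff pa\in\mathbb I_{d+1}(A).$$

*Proof.* Addition in $\mathbb W(A)$ is multiplication in the commutative $\mathbb F_p$-algebra $(\prod_mR_m(A),*)$. Therefore
$$(pa)_{pm}=a_m^{*p},\qquad (pa)_m=0\quad\text{if }p\nmid m.$$
This proves the forward implication.

Conversely, suppose $a\notin\mathbb I_d(A)$. Then $a\in\mathbb I_e(A)\setminus\mathbb I_{e+1}(A)$ for some $e<d$. Put $q=p^e$. By (4.2) and Lemma 1, there is $c\in\mathcal O$ with $\lambda(a)(t_e(c))\ne0$. In other words, $b=P(c)a$ satisfies $\int b_q\ne0$. By (D), and because $A$ is reduced,
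$$\int(pb)_{pq}=\int b_q^{*p}=\Big(\int b_q\Big)^p\ne0.$$
As $pq<p^{d+1}$, the element $pb=P(c)\cdot pa$ is not in the ideal $\mathbb I_{d+1}(A)$. Hence neither is $pa$. ∎

Since $\bigcap_d\mathbb I_d(A)=0$, this proves **(5)**. Taking $A=k$ gives
$$c\in I_d\iff pc\in I_{d+1}\qquad(c\in\mathcal O),\tag{4.3}$$
which proves **(3)**. Since $1\notin I_1$, it also gives $p^n\in I_n\setminus I_{n+1}$ for every $n$. Every nonzero ideal of $W(k)$ is generated by a power of $p$, so **(2)** follows.

### Step 3. The count

Write $\ell$ for length over $\mathcal O$, and put $B_d^\vee=\operatorname{Hom}_k(B_d,k)$. By Lemma 1, the $\mathcal O$-length of a $B_d$-module is its $B_d$-length, which is its dimension over $k$. In particular, $\ell(B_d^\vee)=\ell(B_d)<\infty$.

By the definition of $I_d$ and by (4.2), we have injections
$$I_d/I_{d+1}\xrightarrow{\ P\ }\mathbb I_d(k)/\mathbb I_{d+1}(k)\xrightarrow{\ \lambda\ }B_d^\vee\tag{4.4}$$
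for all $d$. So $\mathcal O/I_{d+1}$ has finite length, and the kernel and cokernel of multiplication by $p$ on it have equal length. By (4.3), that kernel is $I_d/I_{d+1}$. Since $\mathcal O/(p,I_{d+1})$ surjects onto $B_d$, we get
$$\ell(B_d)\le\ell\big(\mathcal O/(p,I_{d+1})\big)=\ell(I_d/I_{d+1})\le\ell\big(\mathbb I_d(k)/\mathbb I_{d+1}(k)\big)\le\ell(B_d^\vee)=\ell(B_d).$$

All these lengths are therefore equal. Thus $t_d$ induces an isomorphism $\mathcal O/(p,I_{d+1})\cong B_d$, which together with (2.1) proves **(4)**. Also, both maps in (4.4) are bijective. By induction on $d$,
$$P\colon\mathcal O/I_d\xrightarrow{\ \sim\ }\mathbb W(k)/\mathbb I_d(k).\tag{4.5}$$

### Step 4. The limit

Let $I=\bigcap_dI_d$. Lemma 2 gives $I\subseteq p\mathcal O$, and then (4.3) gives $I=pI$. So $I=0$.

Chevalley's lemma [C] says that, in a complete Noetherian local ring, a descending chain of ideals with zero intersection eventually enters every power of the maximal ideal. Each $I_d$ also contains a power of $\mathfrak m$, since it has finite colength. Hence the $I_d$ define the $\mathfrak m$-adic topology, and $\mathcal O=\varprojlim\mathcal O/I_d$.

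By (4.5), the composite
$$\mathcal O\xrightarrow{\ P\ }\mathbb W(k)\longrightarrow\varprojlim_d\mathbb W(k)/\mathbb I_d(k)$$
is bijective. The second map is injective, so $P$ is bijective. This proves **(1)** and completes the proof of the Main Theorem. ∎

## 5. Complements

### Perfect coefficient rings

In [BSY], cofreeness is stated for every perfect $k$-algebra $A$. The associated Lubin–Tate theory has coefficient ring $\mathcal O_A=W(A)[[u_1,\dots,u_{h-1}]]$. Its power operations give an $\mathcal O$-algebra map $P_A\colon\mathcal O_A\to\mathbb W(A)$, whose first component is the reduction $\mathcal O_A\to A$.

**Corollary 4.** *The map $P_A$ is an isomorphism, and it carries $I_d\mathcal O_A$ onto $\mathbb I_d(A)$.*

*Proof.* Let $\tau(c)\in W(A)$ be the Teichmüller lift of $c\in A$, and let $\mathfrak n$ be the nilpotent maximal ideal of $R_m(k)$. Restriction to the trivial group shows that
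$$P_A(\tau(c^{1/p^n}))_m\equiv c^{m/p^n}\pmod{\mathfrak nR_m(A)}.$$
Raising this to the power $p^n$, for large $n$, gives $P_A(\tau(c))_m=c^m$.

We have $\mathcal O_A/I_d\mathcal O_A=W(A)\otimes_{W(k)}\mathcal O/I_d$, and $W(A)$ is flat over $W(k)$. So the $d$th graded piece of $\mathcal O_A$ is $A\otimes_kI_d/I_{d+1}$. The composite
$$A\otimes_kI_d/I_{d+1}\xrightarrow{P_A}\mathbb I_d(A)/\mathbb I_{d+1}(A)\overset{\lambda}{\hookrightarrow}A\otimes_kB_d^\vee$$
sends $c\otimes x$ to $c^{p^d}\otimes\lambda(P(x))$. It is bijective, because $A$ is perfect and the maps (4.4) are bijective. Thus $P_A$ is bijective on graded pieces. Since $\mathcal O_A=\varprojlim\mathcal O_A/I_d\mathcal O_A$, we conclude as in Step 4. ∎

### The splitting theorem

The splitting theorem of [R2] was not needed above, but it too has a short proof.

Let $\Lambda(A)=1+XA[[X]]$ be the big Witt ring. Its addition is multiplication of series, and the element $[x]=(1-xX)^{-1}$ acts by $[x]\cdot f(X)=f(xX)$. We use two standard facts.

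- For a $\mathbb Z_{(p)}$-algebra $A$, the projection $\pi\colon\Lambda(A)\to W(A)$ to the $p$-typical Witt ring is surjective. Its kernel is generated by $1-e$, where $e=\exp\big(\sum_{d\geq0}X^{p^d}/p^d\big)$ is the Artin–Hasse idempotent.
- For $1\in E^0B\Sigma_m$, one has $\int1=|\operatorname{Hom}(\mathbb Z_p^h,\Sigma_m)|/m!$ [G, Proposition 7.9]. In particular, this number lies in $\mathbb Q\cap\mathcal O=\mathbb Z_{(p)}$.

**Theorem 5** (Rezk). *On $\mathcal O$-algebras there are natural maps $W\xrightarrow{\beta_p}\mathbb W\xrightarrow{\sigma_p}W$, functorial in $E$, such that $\beta_p$ is a ring map, $\sigma_p$ is $W$-linear, and $\sigma_p\beta_p$ is multiplication by the unit*
$$\mathrm{AH}^h_p=\pi\Big(\sum_{m\geq0}\frac{|\operatorname{Hom}(\mathbb Z_p^h,\Sigma_m)|}{m!}X^m\Big)\in W(\mathbb Z_{(p)})^\times.$$

*Proof.* The coefficients of $[x_1]+\dots+[x_n]$ in $\Lambda$ are the complete symmetric polynomials $s_1,s_2,\dots$ in the $x_i$. The first $n$ of these are algebraically independent over any ring. So a polynomial identity in the coefficients of big Witt vectors may be checked on such sums. We call this the splitting principle.

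In $\mathbb W(A)$, put $[x]=(x^m)_m$. The $m$th component of $[x_1]+\dots+[x_n]$ in $\mathbb W$ is a homogeneous symmetric polynomial of degree $m$ over $E^0B\Sigma_m$, compatible with setting $x_n=0$. It therefore equals $\beta_m(s_1,\dots,s_m)$ for a polynomial $\beta_m$ independent of $n$. Define
$$\beta\Big(1+\sum_{i\geq1}c_iX^i\Big)=\big(\beta_m(c_1,\dots,c_m)\big)_m.$$
Then $\beta(\sum[x_i])=\sum[x_i]$. By the splitting principle, $\beta$ takes values in $\mathbb W$ and is a ring map.

Following [BSSW, §2.5], define $\sigma\colon\mathbb W\to\Lambda$ by $\sigma(a)=\sum_m(\int a_m)X^m$. It is additive by (D), and visibly $\sigma([x]a)=[x]\sigma(a)$. The splitting principle gives
$$\sigma(\beta(w)a)=w\,\sigma(a)\qquad(w\in\Lambda(A)).\tag{5.1}$$

Each $\beta(e)_m$ is an idempotent of the local ring $E^0B\Sigma_m$. It restricts to $(\beta(e)_1)^m=1$ on the trivial group, so it equals $1$. Hence $\beta(e)=1$, and $\beta=\beta_p\pi$ for a unique ring map $\beta_p$. Put $\sigma_p=\pi\sigma$. By (5.1), $\sigma_p$ is $W$-linear, and $\sigma_p\beta_p$ is multiplication by $\pi\sigma(1)=\mathrm{AH}^h_p$. Both maps are built from transfers, so they are functorial in $E$.

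Finally, the initial Witt coordinate of $\mathrm{AH}^h_p$ is $1$, so all its ghost components are congruent to $1$ modulo $p$. It acts through these units on the graded pieces of the complete Verschiebung filtration of $W(\mathbb Z_{(p)})$. It is therefore a unit. ∎

## References

[AHS] M. Ando, M. J. Hopkins, N. P. Strickland, *The sigma orientation is an $H_\infty$ map*, Amer. J. Math. 126 (2004).

[BSSW] T. Barthel, T. M. Schlank, N. Stapleton, J. Weinstein, *On the rationalization of the $K(n)$-local sphere*, arXiv:2402.00960.

[BSY] R. Burklund, T. M. Schlank, A. Yuan, *The chromatic Nullstellensatz*, arXiv:2207.09929.

[C] C. Chevalley, *On the theory of local rings*, Ann. of Math. 44 (1943).

[G] N. Ganter, *Orbifold genera, product formulas and power operations*, Adv. Math. 205 (2006).

[R1] C. Rezk, *The congruence criterion for power operations in Morava $E$-theory*, Homology Homotopy Appl. 11 (2009).

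[R2] C. Rezk, *The Witt filtration of Lubin–Tate deformation rings*, arXiv:2603.12490.

[R3] C. Rezk, *Cofreeness of the Lubin–Tate deformation ring*, arXiv:2603.12492.

[S1] N. P. Strickland, *Finite subgroups of formal groups*, J. Pure Appl. Algebra 121 (1997).

[S2] N. P. Strickland, *Morava $E$-theory of symmetric groups*, Topology 37 (1998).

[S3] N. P. Strickland, *$K(n)$-local duality for finite groups and groupoids*, Topology 39 (2000).

[T] A. Taccani, *Integral trace duality and the Witt filtration on Lubin–Tate space*, arXiv:2610.18246.
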